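\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Primarity of tensor products of function spaces]{Primarity of injective and projective tensor products of function spaces}
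\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate operators on the Banach spaces $E$ that are built from Haar system Hardy spaces by finitely many injective and projective tensor products. Our main result attaches to each bounded operator $T$ on $E$ an explicit scalar $\lambda_{\cU}(T)$ such that $\lambda_{\cU}(T)\Id_E$ almost projectionally factors through $T$. We deduce that every space built in this way from $L^p$, $1\le p<\infty$, $C[0,1]$ and $H^1$ is primary. This covers the Varopoulos algebras and, for $1<p,q<\infty$, the spaces of compact and of nuclear operators from $L^p$ to $L^q$. We also prove that the space of all bounded operators from $L^p$ to $L^q$ is primary for all $1<p,q<\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many familiar Banach spaces are tensor products of classical function spaces. If $1<p,q<\infty$ and $p'$ is the conjugate exponent of $p$, then the compact and the nuclear operators from $L^p$ to $L^q$ form the spaces $L^{p'}\otimes_\varepsilon L^q$ and $L^{p'}\otimes_\pi L^q$. The projective tensor powers of $C[0,1]$ are the algebras that N.~Th.~Varopoulos~\cite{Var} brought into harmonic analysis. This paper is concerned with the direct sum decompositions of such spaces.

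A Banach space $E$ is called \emph{primary} if $E=F\oplus G$ forces $F\simeq E$ or $G\simeq E$. It has the \emph{primary factorization property} if, for each bounded operator $T$ on $E$, the identity factors through one of $T$ and $\Id_E-T$. When $E$ is isomorphic to its $\ell^p$-sum or its $c_0$-sum, the second property implies the first by A.~Pe{\l}czy\'nski's decomposition method~\cite{Pel}.

The spaces $C[0,1]$, $L^p$ and $H^1$ are primary by theorems of J.~Lindenstrauss and A.~Pe{\l}czy\'nski~\cite{LP}, P.~Enflo (see~\cite{Mau,AEO}) and P.~F.~X.~M\"uller (see~\cite{Mul}). Work on tensor products has concentrated on sequence spaces. The trace class and the compact operators on $\ell^2$ are primary (J.~Arazy~\cite{Ara}, A.~Arias~\cite{Ari}), and so are the bounded operators on $\ell^2$ (G.~Blower~\cite{Blo}). A.~Arias and J.~D.~Farmer~\cite{AF} proved that $\ell^{p_1}\otimes_\pi\dots\otimes_\pi\ell^{p_N}$ is primary if all exponents coincide, or if $1/p_i+1/p_j\le1$ for all $i\ne j$. They also found that $\ell^2\otimes_\pi\ell^{3/2}$ is not primary. Thus primarity does not pass from the factors to their tensor product.

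For function spaces, the known cases that do not reduce to one of the above are Bochner spaces, most notably $L^1\otimes_\pi L^p=L^1(L^p)$, which was treated by R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht~\cite{LMMS1}. To our knowledge, the problem has remained open for the compact and the nuclear operators on $L^p$, $p\ne2$, and for $C[0,1]\otimes_\pi C[0,1]$. A recent catalogue of primary spaces can be found in~\cite{AK}.

We solve this problem for any number of factors and any combination of injective and projective products (Theorem~\ref{main:B}). In contrast to the sequence spaces, no condition on the exponents is needed. The result rests on a reduction of arbitrary operators to multiples of the identity, which holds for a much larger class of factors (Theorem~\ref{main:A}). The same reduction applies to the non-separable spaces of multilinear forms on reflexive $L^p$-spaces (Theorem~\ref{main:C}). The precise statements follow in Section~\ref{sec:main}, once the notation is in place.

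\section{Preliminaries}

This section introduces the spaces under consideration, the forms by which we represent operators, and our terminology for factorizations. Scalars are real or complex.

\subsection{Haar system Hardy spaces}

Let $\cD_n$, $n\in\NN_0$, be the set of dyadic subintervals of $[0,1)$ of length $2^{-n}$. Put $\cD=\bigcup_n\cD_n$ and $\cD_{<k}=\bigcup_{n<k}\cD_n$. The left and right halves of $I\in\cD$ are $I^+$ and $I^-$. The Haar and Rademacher functions are $h_I=\one_{I^+}-\one_{I^-}$ and $r_n=\sum_{I\in\cD_n}h_I$.

We write $\cS$ for the space of dyadic step functions, $\cS_0$ for those of mean zero, and $\langle f,g\rangle=\int fg$. Let $\EE_n$ be the conditional expectation with respect to $\cD_n$, let $\Delta_{-1}=\EE_0$, and let $\Delta_n=\EE_{n+1}-\EE_n$ for $n\ge0$. The square function is $Sf=(\sum_{n\ge-1}|\Delta_nf|^2)^{1/2}$.

\begin{dfn}
A norm $\rho$ on $\cS$ is \emph{rearrangement invariant} if $\rho(\one)=1$ and $\rho(f)$ depends only on the distribution of $|f|$. A \emph{Haar system Hardy space} is the completion $X$ of $\cS$ under one of the two norms
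\[
\|f\|=\rho(f)\qquad\text{or}\qquad\|f\|=\rho(Sf).
\]
For $g\in\cS$, we denote by $\|g\|_*$ the norm of the functional $\langle\cdot,g\rangle$ on $X$.
\end{dfn}

Up to isomorphism, this is the class of R.~Lechner and T.~Speckhofer~\cite{LS}. It contains $L^p$ for $1\le p<\infty$. It contains dyadic $H^1$, which is isomorphic to the classical $H^1$ by Maurey's theorem (see~\cite{Mul}). The supremum norm gives the continuous functions on the Cantor set, a space isomorphic to $C[0,1]$ by Milutin's theorem (see~\cite{AlK}).

\begin{rem}\label{rem:markov}
Since $\rho$ is invariant under multiplication by unimodular step functions, it is monotone in $|f|$. Call a linear map $M\colon\cS\to\cS$ \emph{Markov} if it is positive, fixes $\one$ and preserves integrals. Such a map satisfies
\begin{equation}\label{eq:markov}
\rho(Mf)\le\rho(f)
\qquad\text{and}\qquad
\Bigl(\sum_k|Mf_k|^2\Bigr)^{1/2}\le M\Bigl(\Bigl(\sum_k|f_k|^2\Bigr)^{1/2}\Bigr).
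\end{equation}
Indeed, for large $m$ the map $M\EE_n$ acts on the $\cD_m$-measurable functions as a doubly stochastic matrix, hence as a convex combination of permutations. The second estimate is Minkowski's inequality.

In particular, each $\EE_n$ is a contraction on $X$, and $\|f\|_{L^1}\le\rho(f)$. For $P\in\cD_k$, the projection
\[
\Theta_Pf=\one_P\cdot(f-\EE_kf)
\]
onto the span of $(h_I:I\subseteq P)$ has norm at most $2$ on $X$.
\end{rem}

\begin{rem}\label{rem:level}
The associate norm $\rho'(g)=\sup\{|\langle f,g\rangle|:\rho(f)\le1\}$ is also rearrangement invariant. For $K\in\cD_n$, the inequality $\rho(\one_K\EE_nf)\le\rho(f)$ gives $\rho(\one_K)\rho'(\one_K)=|K|$. If $g$ lies in the range of $\Delta_n$, then $Sg=|g|$ and $\langle f,g\rangle=\langle\Delta_nf,g\rangle$. Hence $\|g\|=\rho(g)$ and $\|g\|_*\le\rho'(g)$ for both types of norm. Consequently,
\begin{equation}\label{eq:level}
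\|h_K\|\,\|h_K\|_*\le|K|,\qquad
\Bigl\|\sum_{K\in\cD_n}\theta_Kh_K\Bigr\|\le1,\qquad
\Bigl\|\sum_{K\in\cD_n}\theta_Kh_K\Bigr\|_*\le1
\end{equation}
whenever $|\theta_K|\le1$ for all $K\in\cD_n$.
\end{rem}

\subsection{Iterated tensor products}

The symbols $\otimes_\pi$ and $\otimes_\varepsilon$ stand for the completed projective and injective tensor products; see~\cite{Rya} for their basic properties.

\begin{dfn}
The only \emph{iterated tensor product} of a single space $X_1$ is $X_1$ itself. For $N\ge2$, an iterated tensor product of $X_1,\dots,X_N$ is a space $E'\otimes_\alpha E''$, where $\alpha\in\{\pi,\varepsilon\}$ and, for some $1\le m<N$, the spaces $E'$ and $E''$ are iterated tensor products of $X_1,\dots,X_m$ and of $X_{m+1},\dots,X_N$.
\end{dfn}

From now on, $E$ denotes an iterated tensor product of Haar system Hardy spaces $X_1,\dots,X_N$. Both tensor norms have the metric mapping property, so
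\begin{equation}\label{eq:mapping}
\|U_1\otimes\dots\otimes U_N\colon E\to E\|\le\prod_{i=1}^N\|U_i\colon X_i\to X_i\|.
\end{equation}
The algebraic tensor product $\cS^{\otimes N}$ is dense in $E$. Each $v\in\cS^{\otimes N}$ also acts on $E$ as a functional $\langle\cdot,v\rangle$, whose norm we denote by $\|v\|_*$. These functionals norm $E$, because the contractions $\EE_n^{\otimes N}$ converge strongly to $\Id_E$.

\subsection{Forms and diagonal kernels}

By a \emph{bounded form on $E$} we mean a bilinear form $t$ on $\cS^{\otimes N}\times\cS^{\otimes N}$ such that $|t(u,v)|\le C\|u\|\,\|v\|_*$ for all $u,v$. The least such $C$ is $\|t\|$. An operator $T$ on $E$ induces the form $t(u,v)=\langle Tu,v\rangle$, and then $\|t\|=\|T\|$.

It is convenient to group the arguments of a form by variables. We call the elements of $\cK=\cS\otimes\cS$ \emph{kernels}, and regard $t$ as an $N$-linear form on $\cK$ by putting
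\[
t[f_1\otimes g_1,\dots,f_N\otimes g_N]=t(f_1\otimes\dots\otimes f_N,\ g_1\otimes\dots\otimes g_N).
\]
Given a Haar system Hardy space $X$ and $\kappa\in\cK$, let $|\kappa|_X$ be the infimum of $\sum_m\|f_m\|\,\|g_m\|_*$ over all representations $\kappa=\sum_mf_m\otimes g_m$. Then
\begin{equation}\label{eq:slots}
|t[\kappa_1,\dots,\kappa_N]|\le\|t\|\prod_{i=1}^N|\kappa_i|_{X_i}.
\end{equation}

\begin{lem}\label{lem:pair}
Let $1\le i<j\le N$. There is $\alpha\in\{\pi,\varepsilon\}$ with the following property. If $t$ is a bounded form on $E$ and the kernels $\kappa_l$, $l\ne i,j$, are fixed, then $(\kappa_i,\kappa_j)\mapsto t[\kappa_1,\dots,\kappa_N]$ is a bounded form on $X_i\otimes_\alpha X_j$ of norm at most $\|t\|\prod_{l\ne i,j}|\kappa_l|_{X_l}$.
\end{lem}

\begin{proof}
If we replace every $X_l$, $l\ne i,j$, by the scalar field in the construction of $E$, we obtain $X_i\otimes_\alpha X_j$ for some $\alpha\in\{\pi,\varepsilon\}$. We may assume that $\kappa_l=f_l\otimes g_l$. By the metric mapping property, inserting the vectors $f_l$ is an operator $X_i\otimes_\alpha X_j\to E$ of norm at most $\prod\|f_l\|$. Likewise, applying the functionals $g_l$ is an operator $E\to X_i\otimes_\alpha X_j$ of norm at most $\prod\|g_l\|_*$. The estimate follows.
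\end{proof}

For $\varphi\in\cS$ and $n\in\NN_0$, we define the \emph{diagonal kernel}
\[
\delta_n\varphi=\sum_{K\in\cD_n}\Bigl(\frac1{|K|}\int_K\varphi\Bigr)h_K\otimes h_K.
\]
By~\eqref{eq:level}, every Haar system Hardy space $X$ satisfies
\begin{equation}\label{eq:delta}
|\delta_n\varphi|_X\le\|\varphi\|_{L^1}.
\end{equation}

\begin{dfn}
For a non-principal ultrafilter $\cU$ on $\NN_0$ and a bounded form $t$ on $E$, put
\begin{equation}\label{eq:lambda}
\lambda_\cU(t)=\lim_{n_1\to\cU}\dots\lim_{n_N\to\cU}t[\delta_{n_1}\one,\dots,\delta_{n_N}\one].
\end{equation}
If $t$ is induced by an operator $T$, we write $\lambda_\cU(T)$.
\end{dfn}

The functional $\lambda_\cU$ is linear, $|\lambda_\cU(T)|\le\|T\|$ and $\lambda_\cU(\Id_E)=1$. For Haar multipliers in two parameters, functionals of this kind were defined in~\cite{LMMS2}.

\subsection{Factorization}

We use the terminology of~\cite{LMMS1,LS}. Let $R$ and $T$ be operators on a Banach space $F$. We say that $R$ \emph{almost projectionally factors through $T$ with constant $1^+$} if for every $\eta>0$ there are operators $A,B$ on $F$ with
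\[
AB=\Id_F,\qquad\|A\|\,\|B\|\le1+\eta,\qquad\|ATB-R\|\le\eta.
\]
The space $F$ has the \emph{$2^+$-primary factorization property} if for every $T$ and every $\eta>0$ there are $A,B$ with $\|A\|\,\|B\|\le2+\eta$ such that $ATB=\Id_F$ or $A(\Id_F-T)B=\Id_F$.

\begin{lem}\label{lem:standard}
Suppose that for every operator $T$ on $F$ there is a scalar $\lambda$ such that $\lambda\Id_F$ almost projectionally factors through $T$ with constant $1^+$. Then $F$ has the $2^+$-primary factorization property. If, in addition, $F\simeq c_0(F)$ or $F\simeq\ell^p(F)$ for some $1\le p\le\infty$, then $F$ is primary.
\end{lem}

\begin{proof}
Since $AB=\Id_F$, the same $A$ and $B$ serve for $\Id_F-T$ and $1-\lambda$. We may therefore assume that $|\lambda|\ge1/2$. For $\eta<1/2$, the operator $ATB$ then has an inverse of norm at most $2/(1-2\eta)$, which proves the first claim.

If $\Id_F$ factors through a projection $P$, then $P(F)$ contains a complemented copy of $F$. Under the additional hypothesis, the decomposition method~\cite{Pel} gives $P(F)\simeq F$.
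\end{proof}

\section{Main results}\label{sec:main}

Two lines of earlier work are closest to ours. Arias and Farmer~\cite{AF} pass to subsequences of the unit vector bases until an operator on a tensor product of $\ell^p$-spaces is close to a multiplier that depends only on the relative order of the indices. Where the triangular projections are unbounded, the values of this multiplier have to agree.

For the Haar system in two parameters, the triangular projection is replaced by the projection that originates in the work of M.~Capon~\cite{Cap}. Lechner, Motakis, M\"uller and Schlumprecht~\cite{LMMS2} reduce every Haar multiplier on a bi-parameter Haar system Hardy space to a combination of the Capon projection and its complement, and to a scalar if the Capon projection is unbounded. Their spaces carry mixed norms rather than tensor norms, and their operators are diagonal from the outset. General operators were reduced to scalars on $L^1(L^p)$ in~\cite{LMMS1}, on $L^p(L^1)$ in~\cite{AA}, and on Haar system Hardy spaces with weakly null Rademacher sequence in~\cite{LS}.

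Our first theorem treats arbitrary operators in any number of variables. It makes no assumption on the Rademacher sequences, which matters because they span $\ell^1$ in the supremum norm.

\begin{mainthm}\label{main:A}
Let $E$ be an iterated tensor product of Haar system Hardy spaces, let $T\colon E\to E$ be a bounded operator, and let $\cU$ be a non-principal ultrafilter on $\NN_0$. Then $\lambda_\cU(T)\Id_E$ almost projectionally factors through $T$ with constant $1^+$. In particular, $E$ has the $2^+$-primary factorization property.
\end{mainthm}

It follows that the operators through which $\Id_E$ does not factor form the unique maximal ideal of the algebra of operators on $E$, as this holds for every space with the primary factorization property (see~\cite{DJ} and~\cite[Section~2]{AK}).

We outline the proof. In each variable we construct a block basis of the Haar system in the manner of J.~L.~B.~Gamlen and R.~J.~Gaudet~\cite{GG}, with random signs as in~\cite{LMMS1,LMMS2,LS}. The difficulty is that a block chosen in one variable interacts with infinitely many blocks in the other variables that have not yet been chosen.

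We deal with this by adjoining to $\cK$ ideal kernels $\delta_\infty\varphi$, which stand for all future generations of blocks at once. Section~\ref{sec:capon} shows that the Capon projection is unbounded on every injective or projective product of two Haar system Hardy spaces. As a result, the limits defining the ideal kernels in different variables commute, and each variable may be treated as if it were the only one.

In Section~\ref{sec:stab} we then replace ideal kernels by actual blocks, one generation and one variable at a time. Each replacement changes the form by finitely many tensor products of bounded operators with small coefficients. No separate diagonalization of $T$ is needed. Limits of the diagonal along the levels, and telescoping estimates through the projections $\Theta_P$, are used for one-parameter diagonal operators by K.~Kazaniecki and R.~Lechner~\cite{KL}. Estimates of the latter type go back to E.~M.~Semenov and S.~N.~Uksusov~\cite{SU}.

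For the classical factors, the block diagonal supplies the self-similarity that the decomposition method requires.

\begin{mainthm}\label{main:B}
Every iterated tensor product of spaces taken from the list
\[
L^p\ \ (1\le p<\infty),\qquad C[0,1],\qquad H^1
\]
is primary. In particular, the following spaces are primary:
\begin{enumerate}[(i)]
\item the compact operators and the nuclear operators from $L^p$ to $L^q$, where $1<p<\infty$ and $1\le q<\infty$;
\item the Varopoulos algebras $C[0,1]\otimes_\pi\dots\otimes_\pi C[0,1]$;
\item the injective tensor powers of $L^1$.
\end{enumerate}
\end{mainthm}

Our last result concerns dual spaces.

\begin{mainthm}\label{main:C}
Let $1<p_1,\dots,p_N<\infty$. The space of bounded $N$-linear forms on $L^{p_1}\times\dots\times L^{p_N}$ has the $2^+$-primary factorization property and is primary. In particular, the space of bounded operators from $L^p$ to $L^q$ is primary for all $1<p,q<\infty$.
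\end{mainthm}

For $p\le q$, the bounded operators from $L^p$ to $L^q$ are isomorphic to those from $\ell^p$ to $\ell^q$~\cite[Theorem~2.1]{AF}, and their primarity is known (see~\cite{Blo,AK} and the references there). For $p>q$ there is no such reduction: the space of operators from $\ell^p$ to $\ell^q$ is then separable, whereas the space of operators from $L^p$ to $L^q$ is not.

Our proof of Theorem~\ref{main:C} uses the unconditionality of the Haar system, and so it leaves the following endpoint case undecided.

\begin{question}
Is the space of bimeasures $(C[0,1]\otimes_\pi C[0,1])^*$ primary?
\end{question}

\section{Gamlen-Gaudet systems}\label{sec:GG}

This section provides the operators that implement our factorizations. The blocks are allowed to cover only part of the available set, as in the almost faithful systems of~\cite{LS}.

\begin{dfn}
Let $n_0<n_1<\dots$ be in $\NN_0$. A \emph{Gamlen-Gaudet system with levels $(n_k)$} consists of functions $b_I$ and sets $\Gamma_I$, $I\in\cD$, such that $\Gamma_{[0,1)}=[0,1)$ and, for all $I\in\cD_k$ and $k\in\NN_0$,
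\[
b_I=\sum_{K\in\cB_I}\theta_Kh_K,\qquad\Gamma_{I^\pm}=\{b_I=\pm1\}.
\]
Here $\theta_K\in\{-1,1\}$, and $\cB_I\subseteq\cD_{n_k}$ is a collection of subintervals of $\Gamma_I$. The associated map $B\colon\cS\to\cS$ is given by $B\one=\one$ and $Bh_I=b_I$.
\end{dfn}

If $U$ and $U^\dagger$ are linear maps on $\cS$ with $\langle Uf,g\rangle=\langle f,U^\dagger g\rangle$ for all $f,g$, we call $U^\dagger$ the \emph{transpose} of $U$. We use the same notation on $\cS^{\otimes N}$. If $U^\dagger$ is a contraction for $\|\cdot\|$, then $U$ is a contraction for $\|\cdot\|_*$. The transpose of $B$ is given by the finite sum
\[
B^\dagger g=\langle g,\one\rangle\one+\sum_{I\in\cD}|I|^{-1}\langle g,b_I\rangle h_I.
\]

To dispose of the constant functions, we use the map $J\colon\cS\to\cS_0$ defined by $Jf(x)=f(2x)$ for $x<1/2$ and $Jf(x)=-f(2x-1)$ for $x\ge1/2$. It satisfies
\[
J^\dagger g(x)=\tfrac12\bigl(g(\tfrac x2)-g(\tfrac{x+1}2)\bigr),\qquad
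\langle Jf,Jg\rangle=\langle f,g\rangle.
\]
With $n_{-1}=-1$, we have for all $k\ge-1$ that
\begin{equation}\label{eq:intertwine}
\begin{aligned}
\Delta_{n_k}B&=B\Delta_k,&\qquad\Delta_{k+1}J&=J\Delta_k,\\
\Delta_kB^\dagger&=B^\dagger\Delta_{n_k},&\qquad\Delta_kJ^\dagger&=J^\dagger\Delta_{k+1}.
\end{aligned}
\end{equation}
All remaining martingale differences of $Bf$ and $Jf$ vanish.

\begin{pro}\label{pro:contraction}
The maps $B$, $B^\dagger$, $J$ and $J^\dagger$ are contractions on every Haar system Hardy space.
\end{pro}

\begin{proof}
The sets $\Gamma_I$ of one generation are pairwise disjoint, and $\Gamma_{I^\pm}\subseteq\Gamma_I$. Let $f$ be $\cD_k$-measurable and let $x\in[0,1)$. Let $I$ be the smallest interval in $\cD_{<k+1}$ with $x\in\Gamma_I$. For $Q\in\cD_{<k}$, the number $b_Q(x)$ equals the value of $h_Q$ on $I$ if $Q\supsetneq I$, and it is zero otherwise. Hence $Bf(x)=|I|^{-1}\int_If$, and $B$ is positive. Since $B$ fixes $\one$ and preserves integrals, it is Markov. By transposition, so is $B^\dagger$.

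Now~\eqref{eq:markov} and~\eqref{eq:intertwine} give $S(Bf)\le B(Sf)$ and $S(B^\dagger f)\le B^\dagger(Sf)$. Thus $B$ and $B^\dagger$ are contractions for both types of norm.

The functions $|Jf|$ and $S(Jf)$ have the same distributions as $|f|$ and $Sf$, respectively. Finally, $Mg(x)=\frac12(g(\frac x2)+g(\frac{x+1}2))$ defines a Markov map with $|J^\dagger g|\le M|g|$ and $S(J^\dagger g)\le M(Sg)$.
\end{proof}

\section{The Capon projection}\label{sec:capon}

We first show that the finite sections
\[
\cC_M=\sum_{0\le l\le k<M}\Delta_k\otimes\Delta_l,\qquad M\in\NN,
\]
of the Capon projection are never uniformly bounded. We then deduce that limits of diagonal kernels can be interchanged.

\subsection{Unboundedness}

\begin{lem}\label{lem:rademacher}
Let $X$ be a Haar system Hardy space, and let $\nu$ be either of the norms $\|\cdot\|$ and $\|\cdot\|_*$ on $\cS$. Put $\phi=\nu(\sum_{k<M}r_k)$. Then, for all scalars $a=(a_k)_{k<M}$,
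\[
\frac\phi M\Bigl|\sum_{k<M}a_k\Bigr|\le\nu\Bigl(\sum_{k<M}a_kr_k\Bigr)\le\frac{5\phi}{\sqrt M}\|a\|_2.
\]
\end{lem}

\begin{proof}
Suppose first that $\|f\|=\rho(Sf)$. Then $\|\sum a_kr_k\|=\|a\|_2$. Moreover,
\[
\Bigl|\Bigl\langle f,\sum a_kr_k\Bigr\rangle\Bigr|\le\|a\|_2\int Sf\le\|a\|_2\|f\|,
\]
with equality for $f=\sum\bar a_kr_k$. Hence $\|\sum a_kr_k\|_*=\|a\|_2$ as well, and both inequalities are clear.

In the remaining cases, $\nu$ is rearrangement invariant. Then $\nu(\sum a_kr_k)$ does not change when the $a_k$ are permuted or their signs are changed. Averaging over permutations gives the lower estimate.

For the upper estimate, let $a$ be real with $\|a\|_2=1$. Put $m_k=\lceil Ma_k^2\rceil$, so that $\sum m_k\le2M$. Let $s_k$ be a sum of $m_k$ Rademacher functions $r_n$ with $n\ge M$, where no $r_n$ is used twice. Since $\int s_k^2=m_k$ and $\int s_k^4\le3m_k^2$, H\"older's inequality gives
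\[
\|s_k\|_{L^1}\ge(m_k/3)^{1/2}\ge(M/3)^{1/2}|a_k|.
\]
The function $\sum_k|s_k|r_k$ has the same distribution as $\sum_ks_k$, and $\EE_M$ maps it to $\sum_k\|s_k\|_{L^1}r_k$. Therefore
\[
(M/3)^{1/2}\,\nu\Bigl(\sum a_kr_k\Bigr)\le\nu\Bigl(\sum\|s_k\|_{L^1}r_k\Bigr)\le\nu\Bigl(\sum s_k\Bigr)\le2\phi.
\]
For complex $a$, splitting into real and imaginary parts gives the constant $2\sqrt6<5$.
\end{proof}

Following S.~Kwapie\'n and A.~Pe{\l}czy\'nski~\cite{KP}, we test $\cC_M$ on the Hilbert matrix.

\begin{pro}\label{pro:capon}
Let $X,Y$ be Haar system Hardy spaces and let $\alpha\in\{\pi,\varepsilon\}$. The norm of $\cC_M$ on $X\otimes_\alpha Y$ is at least $(\log M-1)/100$.
\end{pro}

\begin{proof}
The map $\cC_M$ is its own transpose. On $\cS\otimes\cS$, the norm dual to that of $X\otimes_\pi Y$ is the injective norm formed from the two norms $\|\cdot\|_*$. In both cases it therefore suffices to estimate $\cC_M$ for the injective norm formed from two norms $\nu,\nu'$ as in Lemma~\ref{lem:rademacher}. Let $\phi,\phi'$ be the corresponding constants, and put
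\[
u=\sum_{\substack{k,l<M\\k\ne l}}\frac{r_k\otimes r_l}{k-l}.
\]
By Hilbert's inequality, the coefficient matrix of $u$ has norm less than $4$ on $\ell^2$. The upper estimate in Lemma~\ref{lem:rademacher} then yields $\|u\|_\varepsilon\le100\phi\phi'/M$.

By the lower estimate and the Hahn-Banach theorem, there are functionals $x^*,y^*$ of norm at most one with $x^*(r_k)=\phi/M$ and $y^*(r_k)=\phi'/M$ for all $k<M$. Hence
\[
\|\cC_Mu\|_\varepsilon\ge\frac{\phi\phi'}{M^2}\sum_{d=1}^{M-1}\frac{M-d}d\ge\frac{\phi\phi'}M(\log M-1).\qedhere
\]
\end{proof}

\subsection{Interchanging limits}

We fix a non-principal ultrafilter $\cU$ on $\NN_0$.

\begin{thm}\label{thm:interchange}
Let $X,Y$ be Haar system Hardy spaces, let $\alpha\in\{\pi,\varepsilon\}$, and let $t$ be a bounded form on $X\otimes_\alpha Y$. Then, for all $\varphi,\psi\in\cS$,
\[
\lim_{n\to\cU}\lim_{m\to\cU}t[\delta_n\varphi,\delta_m\psi]=\lim_{m\to\cU}\lim_{n\to\cU}t[\delta_n\varphi,\delta_m\psi].
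\]
\end{thm}

\begin{proof}
\textsc{Step 1.} By linearity, we may assume that $\varphi=\one_P$ and $\psi=\one_Q$ with $P,Q\in\cD$. The form $t'(u,v)=t((\Theta_P\otimes\Theta_Q)u,v)$ is bounded, and $t'[\delta_n\one,\delta_m\one]=t[\delta_n\one_P,\delta_m\one_Q]$ for all large $n$ and $m$. We may therefore assume that $\varphi=\psi=\one$.

Put $a(n,m)=t[\delta_n\one,\delta_m\one]$, and denote the left and the right side of the asserted identity by $\beta$ and $\gamma$. Fix $M\in\NN$ and $\eta>0$. We choose $m_0<n_0<m_1<n_1<\dots$ successively so that
\[
\Bigl|\lim_{m\to\cU}a(n_k,m)-\beta\Bigr|<\eta,\qquad\Bigl|\lim_{n\to\cU}a(n,m_l)-\gamma\Bigr|<\eta
\]
for all $k,l$, and
\begin{equation}\label{eq:interlace}
|a(n_k,m_l)-\beta|<\eta\quad\text{if }k<l,\qquad|a(n_k,m_l)-\gamma|<\eta\quad\text{if }l\le k.
\end{equation}
This is possible because at each stage the admissible integers form a set in $\cU$.

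\medskip\noindent\textsc{Step 2.} Let $(\theta_K:K\in\cD)$ be independent uniform signs, and write $\Av$ for the expectation. Consider the random Gamlen-Gaudet system with levels $(n_k)$ in which $\cB_I$, $I\in\cD_k$, consists of all intervals of $\cD_{n_k}$ contained in $\Gamma_I$. We claim that, for $I\in\cD_k$ and $I'\ne I$,
\begin{equation}\label{eq:average}
\Av(b_I\otimes b_I)=|I|\,\delta_{n_k}\one,\qquad\Av(b_I\otimes b_{I'})=0.
\end{equation}

By symmetry, we may assume that $I'\in\cD_{<k+1}$. Condition on the signs $\theta_K$, $K\in\cD_{<n_k}$. This fixes the disjoint collections $\cB_I$ and $\cB_{I'}$. The signs occurring in $b_I$ remain uniform and are independent of $b_{I'}$, which gives the second identity. The conditional expectation of $b_I\otimes b_I$ is $\sum_{K\in\cB_I}h_K\otimes h_K$. A given $K\in\cD_{n_k}$ belongs to $\cB_I$ precisely when the signs of its ancestors in $\cD_{n_0},\dots,\cD_{n_{k-1}}$ take prescribed values. This has probability $2^{-k}=|I|$, which gives the first identity.

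\medskip\noindent\textsc{Step 3.} Let $B$ be the map associated with this system, and let $B'$ come from an independent system of the same kind with levels $(m_l)$. Put
\[
\Pi=\sum_{0\le k,l<M}\Delta_k\otimes\Delta_l,\qquad D=\sum_{0\le k,l<M}a(n_k,m_l)\Delta_k\otimes\Delta_l.
\]
Evaluating on tensor products of Haar functions and using~\eqref{eq:average}, we find
\[
\langle Du,v\rangle=\Av t\bigl((B\otimes B')\Pi u,\ (B\otimes B')\Pi v\bigr),\qquad u,v\in\cS\otimes\cS.
\]
The map $\Pi=(\EE_M-\EE_0)^{\otimes2}$ is its own transpose and has norm at most $4$. Proposition~\ref{pro:contraction} and~\eqref{eq:mapping} thus give $\|D\|\le16\|t\|$.

Keeping $M$ fixed and letting $\eta\to0$ in~\eqref{eq:interlace}, we obtain
\[
\|\beta\Pi+(\gamma-\beta)\cC_M\|\le16\|t\|.
\]
Hence $|\gamma-\beta|\,\|\cC_M\|\le20\|t\|$ for all $M$, and Proposition~\ref{pro:capon} forces $\beta=\gamma$.
\end{proof}

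\subsection{Ideal kernels}

Let $\widetilde\cK$ be the algebraic direct sum $\cK\oplus\cS$. We denote the element $\varphi$ of the second summand by $\delta_\infty\varphi$. For $z=\kappa+\delta_\infty\varphi$ with $\kappa\in\cK$, we put $z^{(n)}=\kappa+\delta_n\varphi$. By~\eqref{eq:slots} and~\eqref{eq:delta}, a bounded form $t$ on $E$ extends to an $N$-linear form on $\widetilde\cK$ by
\begin{equation}\label{eq:extension}
\tilde t[z_1,\dots,z_N]=\lim_{n_1\to\cU}\dots\lim_{n_N\to\cU}t[z_1^{(n_1)},\dots,z_N^{(n_N)}].
\end{equation}

\begin{dfn}
Let $X$ be a Haar system Hardy space. A linear functional $s$ on $\widetilde\cK$ is \emph{$X$-regular} if there is a constant $C$ such that
\[
|s(\kappa)|\le C|\kappa|_X\qquad\text{and}\qquad s(\delta_\infty\varphi)=\lim_{n\to\cU}s(\delta_n\varphi)
\]
for all $\kappa\in\cK$ and $\varphi\in\cS$.
\end{dfn}

\begin{pro}\label{pro:regular}
Let $t$ be a bounded form on $E$. The value of~\eqref{eq:extension} does not depend on the order of the limits. Moreover, for each $i$ and all fixed $z_l\in\widetilde\cK$, $l\ne i$, the functional $z_i\mapsto\tilde t[z_1,\dots,z_N]$ is $X_i$-regular.
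\end{pro}

\begin{proof}
It suffices to interchange two adjacent limits, say those in $n_i$ and $n_j$, in an arbitrary arrangement of the $N$ limits. Nothing changes if $z_i$ or $z_j$ lies in $\cK$. By linearity, we may thus assume that $z_i=\delta_\infty\varphi$ and $z_j=\delta_\infty\psi$.

Fix the indices of the limits that stand outside this pair. Put arbitrary kernels into the places $i$ and $j$, and carry out the limits that stand inside the pair. The result is a pointwise limit of forms on $X_i\otimes_\alpha X_j$ that are uniformly bounded by Lemma~\ref{lem:pair} and~\eqref{eq:delta}. It is therefore a bounded form, and Theorem~\ref{thm:interchange} permits the interchange.

The estimate required for regularity follows from~\eqref{eq:slots}. The limit relation follows by placing the limit in $n_i$ outermost.
\end{proof}

\section{Stabilization}\label{sec:stab}

In this section we construct the block bases and prove Theorems~\ref{main:A} and~\ref{main:B}.

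\subsection{A single generation}

Random signs alone do not make a block small against a functional with atoms, such as a point evaluation. We therefore discard a few intervals before choosing the signs.

\begin{lem}\label{lem:step}
Let $X$ be a Haar system Hardy space, let $\mathcal F$ be a finite set of $X$-regular functionals, and let $G\subseteq\cS$ be finite. Let $\Gamma_1,\dots,\Gamma_m$ be pairwise disjoint finite unions of dyadic intervals, let $L\in\cU$, and let $\tau>0$. Then there are $n\in L$, collections $\cB_j\subseteq\cD_n$ of subintervals of $\Gamma_j$, and signs $\theta_K$ with the following property. If $b_j=\sum_{K\in\cB_j}\theta_Kh_K$, then $|s(z)|\le\tau$ for every $s\in\mathcal F$ and every $z$ of one of the following types:
\begin{enumerate}[(a)]
\item $b_j\otimes g$ or $g\otimes b_j$, where $g\in G$;
\item $b_j\otimes b_{j'}$, where $j\ne j'$;
\item $b_j\otimes b_j-\delta_\infty\one_{\Gamma_j}$;
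\item $\delta_\infty\one_{\{b_j=\pm1\}}-\frac12\delta_\infty\one_{\Gamma_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
After rescaling, we may assume that every $s\in\mathcal F$ is regular with constant $C=1$, and that $\|g\|,\|g\|_*\le1$ for all $g\in G$. By~\eqref{eq:delta},
\begin{equation}\label{eq:L1}
|s(\delta_n\varphi)|\le\|\varphi\|_{L^1},\qquad n\in\NN_0\cup\{\infty\}.
\end{equation}
We consider only $n$ so large that each $\Gamma_j$ is a union of intervals in $\cD_n$.

\medskip\noindent\textsc{Step 1.} Let $\mu_1,\dots,\mu_q$ enumerate the functionals $f\mapsto s(f\otimes g)$ and $f\mapsto s(g\otimes f)$, where $s\in\mathcal F$ and $g\in G$. By~\eqref{eq:level},
\[
\sum_{K\in\cD_n}|\mu_l(h_K)|\le1,\qquad1\le l\le q.
\]
Call $K\in\cD_n$ \emph{heavy} if $|\mu_l(h_K)|>2^{-n/2}$ for some $l$. There are at most $q2^{n/2}$ heavy intervals. Let $\cB_j$ consist of the intervals $K\in\cD_n$ that lie in $\Gamma_j$ and are not heavy, and let $\Omega_j$ be their union. Then
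\begin{equation}\label{eq:loss}
|\Gamma_j\setminus\Omega_j|\le q2^{-n/2}.
\end{equation}

\medskip\noindent\textsc{Step 2.} We claim that every $s\in\mathcal F$ satisfies
\begin{equation}\label{eq:HS}
\sum_{K,K'\in\cD_n}|s(h_K\otimes h_{K'})|^2\le2^{-n/2}.
\end{equation}
The numbers $\rho(\one_K)$ and $\rho'(\one_K)$ do not depend on $K\in\cD_n$, and by Remark~\ref{rem:level} one of them is at most $2^{-n/2}$. Suppose it is the first, and let $b=\sum_{K'\in\cD_n}\theta_{K'}h_{K'}$ with arbitrary signs. By~\eqref{eq:level}, each of the numbers $|s(h_K\otimes b)|$, $K\in\cD_n$, is at most $2^{-n/2}$, and their sum is at most $1$. Hence $\sum_K|s(h_K\otimes b)|^2\le2^{-n/2}$, and averaging over the signs gives~\eqref{eq:HS}. In the other case, we argue in the same way with $s(b\otimes h_K)$.

\medskip\noindent\textsc{Step 3.} Let the $\theta_K$ be independent uniform signs. Since $\cB_j$ contains no heavy interval,
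\[
\Av|\mu_l(b_j)|^2=\sum_{K\in\cB_j}|\mu_l(h_K)|^2\le2^{-n/2}.
\]
The products $\theta_K\theta_{K'}$, indexed by unordered pairs of distinct intervals, are orthonormal. Thus~\eqref{eq:HS} gives, for $j\ne j'$,
\[
\Av|s(b_j\otimes b_{j'})|^2\le2^{-n/2},\qquad
\Av|s(b_j\otimes b_j-\delta_n\one_{\Omega_j})|^2\le2\cdot2^{-n/2}.
\]
By~\eqref{eq:L1}, \eqref{eq:loss} and regularity,
\[
|s(\delta_n\one_{\Omega_j}-\delta_\infty\one_{\Gamma_j})|\le q2^{-n/2}+|s(\delta_n\one_{\Gamma_j})-s(\delta_\infty\one_{\Gamma_j})|\longrightarrow0\qquad(n\to\cU).
\]
Finally, we have $\one_{\{b_j=\pm1\}}-\frac12\one_{\Gamma_j}=\pm\frac12b_j-\frac12\one_{\Gamma_j\setminus\Omega_j}$. By~\eqref{eq:L1} and~\eqref{eq:loss},
\[
\Av|s(\delta_\infty b_j)|^2\le\sum_{K\in\cD_n}|K|^2=2^{-n},\qquad|s(\delta_\infty\one_{\Gamma_j\setminus\Omega_j})|\le q2^{-n/2}.
\]

Let $Z_n$ be the sum of $|s(z)|^2$ over all $s\in\mathcal F$ and all $z$ listed in (a)--(d). The number of summands does not depend on $n$, so the above estimates show that $\Av Z_n\to0$ along $\cU$. We pick $n\in L$ with $\Av Z_n\le\tau^2$, and then signs with $Z_n\le\tau^2$.
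\end{proof}

\subsection{Reduction to a scalar}

\begin{thm}\label{thm:reduction}
Let $\mathcal T$ be a finite set of bounded forms on $E$, let $L\in\cU$, and let $\eta>0$. There are $N$ Gamlen-Gaudet systems with levels in $L$ and associated maps $B_1,\dots,B_N$ such that $W=B_1J\otimes\dots\otimes B_NJ$ satisfies
\[
|t(Wu,Wv)-\lambda_\cU(t)\langle u,v\rangle|\le\eta\|u\|\,\|v\|_*,\qquad t\in\mathcal T,\quad u,v\in\cS^{\otimes N}.
\]
\end{thm}

\begin{proof}
\textsc{Step 1.} We begin with one variable. Suppose that the first $k$ generations $(b_I:I\in\cD_{<k})$ of a Gamlen-Gaudet system are given. They determine the sets $\Gamma_P$, $P\in\cD_k$. Write $f_I=|I|^{-1}\langle f,h_I\rangle$, and define the linear map $R^k\colon\cS_0\otimes\cS_0\to\widetilde\cK$ by
\begin{equation}\label{eq:R}
R^k(f\otimes g)=\sum_{I,I'\in\cD_{<k}}f_Ig_{I'}\,b_I\otimes b_{I'}+\sum_{P\in\cD_k}\frac{\langle\Theta_Pf,g\rangle}{|P|}\,\delta_\infty\one_{\Gamma_P}.
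\end{equation}
Then $R^0(f\otimes g)=\langle f,g\rangle\delta_\infty\one$. If $f$ and $g$ are $\cD_k$-measurable, then $R^k(f\otimes g)=Bf\otimes Bg$.

Now add one more generation. Since
\[
\langle\Theta_Pf,g\rangle=|P|f_Pg_P+\langle\Theta_{P^+}f,g\rangle+\langle\Theta_{P^-}f,g\rangle,
\]
we obtain
\begin{equation}\label{eq:increment}
\begin{aligned}
(R^{k+1}-R^k)(f\otimes g)
&={\sum_{I,I'}}'f_Ig_{I'}\,b_I\otimes b_{I'}
+\sum_{P\in\cD_k}f_Pg_P\bigl(b_P\otimes b_P-\delta_\infty\one_{\Gamma_P}\bigr)\\
&\quad+\sum_{P\in\cD_k}\sum_\pm\frac{\langle\Theta_{P^\pm}f,g\rangle}{|P^\pm|}
\bigl(\delta_\infty\one_{\Gamma_{P^\pm}}-\tfrac12\delta_\infty\one_{\Gamma_P}\bigr).
\end{aligned}
\end{equation}
The primed sum runs over all pairs of distinct $I,I'\in\cD_{<k+1}$ of which at least one lies in $\cD_k$.

Both~\eqref{eq:R} and~\eqref{eq:increment} are finite sums of terms $\langle Uf,g\rangle z$ with $z\in\widetilde\cK$. Each $U$ is either a rank one operator or a multiple of some $\Theta_P$, so it is bounded on every Haar system Hardy space. The list of these operators depends on $k$ only, and not on the system. The elements $z$ in~\eqref{eq:increment} are those of Lemma~\ref{lem:step} for the sets $\Gamma_P$, $P\in\cD_k$, and $G=\{b_I:I\in\cD_{<k}\}$.

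\medskip\noindent\textsc{Step 2.} We construct the $N$ systems together. We visit the variables cyclically and add one generation at each visit. Let $k_i(j)$ be the number of generations of the $i$-th system after $j$ visits in total, and let $R_i^k$ be the maps~\eqref{eq:R} of this system. For $t\in\mathcal T$, define a bilinear form $t_j$ on $\cS_0^{\otimes N}\times\cS_0^{\otimes N}$ by
\[
t_j[\kappa_1,\dots,\kappa_N]=\tilde t\bigl[R_1^{k_1(j)}\kappa_1,\dots,R_N^{k_N(j)}\kappa_N\bigr],\qquad\kappa_i\in\cS_0\otimes\cS_0.
\]
By~\eqref{eq:lambda}, we have $t_0(u,v)=\lambda_\cU(t)\langle u,v\rangle$. We will arrange that
\begin{equation}\label{eq:visit}
|t_{j+1}(u,v)-t_j(u,v)|\le2^{-j-1}\eta\|u\|\,\|v\|_*,\qquad t\in\mathcal T,\quad u,v\in\cS_0^{\otimes N}.
\end{equation}

Suppose that $j$ visits have been made and that the next variable is $i$. Put $k=k_i(j)$. Let $\mathcal F$ be the set of functionals $z_i\mapsto\tilde t[z_1,\dots,z_N]$, where $t\in\mathcal T$ and, for each $l\ne i$, the element $z_l$ is one of those occurring in the expression~\eqref{eq:R} for $R_l^{k_l(j)}$. This finite set is determined by the previous visits. By Proposition~\ref{pro:regular}, its members are $X_i$-regular.

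We apply Lemma~\ref{lem:step} to $\mathcal F$, with $G$ and $\Gamma_P$ taken from the $i$-th system as in Step~1, and with $L$ replaced by the set of its elements that exceed all levels used so far. This yields the level $n_k$ and the functions $b_P$, $P\in\cD_k$, of the $i$-th system.

Expand $t_{j+1}-t_j$ by means of~\eqref{eq:increment} in the $i$-th place and~\eqref{eq:R} in all other places. We obtain a finite sum of forms
\[
(u,v)\mapsto s(z)\,\langle(U_1\otimes\dots\otimes U_N)u,v\rangle,
\]
where $s\in\mathcal F$ and $|s(z)|\le\tau$. The number of terms and the operators $U_l$ depend on $j$ only. By~\eqref{eq:mapping}, the left side of~\eqref{eq:visit} is therefore at most $C_j\tau\|u\|\,\|v\|_*$, where $C_j$ is known before $\tau$ is chosen. A sufficiently small $\tau$ gives~\eqref{eq:visit}.

\medskip\noindent\textsc{Step 3.} Put $B=B_1\otimes\dots\otimes B_N$. For fixed $u,v\in\cS_0^{\otimes N}$, Step~1 shows that $t_j(u,v)=t(Bu,Bv)$ for all large $j$. Summing~\eqref{eq:visit} over $j$ gives
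\[
|t(Bu,Bv)-\lambda_\cU(t)\langle u,v\rangle|\le\eta\|u\|\,\|v\|_*,\qquad u,v\in\cS_0^{\otimes N}.
\]
For $u,v\in\cS^{\otimes N}$, we apply this to $J^{\otimes N}u$ and $J^{\otimes N}v$. The map $J^{\otimes N}$ preserves the pairing, and by Proposition~\ref{pro:contraction} it is a contraction for both $\|\cdot\|$ and $\|\cdot\|_*$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Let $0<\eta<1$, and apply Theorem~\ref{thm:reduction} to the forms induced by $T$ and $\Id_E$. By Proposition~\ref{pro:contraction} and~\eqref{eq:mapping}, the maps $W$ and $W^\dagger$ extend to contractions on $E$. They satisfy
\begin{equation}\label{eq:two}
\|W^\dagger TW-\lambda_\cU(T)\Id_E\|\le\eta,\qquad\|W^\dagger W-\Id_E\|\le\eta.
\end{equation}
Put $A=(W^\dagger W)^{-1}W^\dagger$. Then $AW=\Id_E$, $\|A\|\,\|W\|\le(1-\eta)^{-1}$, and
\[
\|ATW-\lambda_\cU(T)\Id_E\|\le\frac{\|W^\dagger TW-\lambda_\cU(T)W^\dagger W\|}{1-\eta}\le\frac{\eta(1+\|T\|)}{1-\eta}.
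\]
Since $\eta$ is arbitrary, the first assertion follows. The second is then a consequence of Lemma~\ref{lem:standard}.
\end{proof}

\subsection{Block diagonals}

In this subsection, $\ell^\infty(F)$ is to be read as $c_0(F)$. The next lemma is the vector valued form of a well known description of diagonals (compare~\cite[Theorem~1.3]{AF}).

\begin{lem}\label{lem:diagonal}
Let $F,G$ be Banach spaces, let $1\le p,q\le\infty$, and let $\alpha\in\{\pi,\varepsilon\}$. Then $\ell^p(F)\otimes_\alpha\ell^q(G)$ contains a complemented copy of $\ell^w(F\otimes_\alpha G)$, where
\[
\frac1w=\min\Bigl\{1,\frac1p+\frac1q\Bigr\}\quad\text{if }\alpha=\pi,\qquad
\frac1w=\max\Bigl\{0,\frac1p+\frac1q-1\Bigr\}\quad\text{if }\alpha=\varepsilon.
\]
\end{lem}

\begin{proof}
Let $\iota_k$ denote the inclusion of the $k$-th coordinate. For a finite sequence $z=(z_k)$ in the algebraic tensor product $F\otimes G$, put $\iota z=\sum_k(\iota_k\otimes\iota_k)z_k$. Let $M_\theta$ multiply the $k$-th coordinate by the sign $\theta_k$. The average of $M_\theta\otimes M_\theta$ over independent uniform signs defines a contractive projection onto the closure of the range of $\iota$. It remains to show that $\|\iota z\|_\alpha=\|(\|z_k\|_\alpha)_k\|_w$.

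For $\alpha=\varepsilon$, the definition of the injective norm shows that $\|\iota z\|_\varepsilon$ is the supremum of $\sum_k|a_kb_k|\,\|z_k\|_\varepsilon$ over all $\|a\|_{p'}\le1$ and $\|b\|_{q'}\le1$. This equals $\|(\|z_k\|_\varepsilon)_k\|_w$.

For $\alpha=\pi$, H\"older's inequality shows that $x\otimes y\mapsto(x_k\otimes y_k)_k$ defines a contraction into $\ell^w(F\otimes_\pi G)$. This gives the lower bound. If $w=1$, the upper bound is the triangle inequality. Otherwise $1/w=1/p+1/q$. Given $c_k>\|z_k\|_\pi$, write $c_k=a_kb_k$ with $\|a\|_p\|b\|_q=\|c\|_w$. Write also $z_k=c_k\Av(x_k\otimes y_k)$, where $x_k$ and $y_k$ are finitely valued random elements of the unit balls, independent of the signs $\theta$. Then
\[
\iota z=\Av\bigl((\theta_ka_kx_k)_k\otimes(\theta_kb_ky_k)_k\bigr),
\]
and so $\|\iota z\|_\pi\le\|c\|_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
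Replacing the factors by isomorphic spaces does not change the isomorphism class of an iterated tensor product. Thus Theorem~\ref{main:A} applies to the given space $E$. By Lemma~\ref{lem:standard}, we only have to show that $E\simeq\ell^w(E)$ for some $w$.

We use induction on the number of factors. For one factor, we have the classical isomorphisms $L^p\simeq\ell^p(L^p)$, $C[0,1]\simeq c_0(C[0,1])$ and $H^1\simeq\ell^1(H^1)$ (see~\cite{AlK,Mul}). Now let $E=F\otimes_\alpha G$ with $F\simeq\ell^p(F)$ and $G\simeq\ell^q(G)$. Lemma~\ref{lem:diagonal} gives $E\simeq\ell^w(E)\oplus Z$ for some space $Z$. Hence
\[
E\simeq\ell^w(E)\oplus\ell^w(E)\oplus Z\simeq\ell^w(E)\oplus E\simeq\ell^w(E).
\]
Finally, since $L^q$ has the approximation property, the spaces in~(i) are $L^{p'}\otimes_\varepsilon L^q$ and $L^{p'}\otimes_\pi L^q$.
\end{proof}

\section{Multilinear forms}

Let $1<p_1,\dots,p_N<\infty$, and put
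\[
E=L^{p_1'}\otimes_\varepsilon\dots\otimes_\varepsilon L^{p_N'},\qquad F=L^{p_1}\otimes_\pi\dots\otimes_\pi L^{p_N},\qquad\cL=F^*.
\]
Then $\cL$ is the space of bounded $N$-linear forms in Theorem~\ref{main:C}, and it contains $E$ isometrically. On $\cS^{\otimes N}$, the norm $\|\cdot\|_*$ dual to $E$ coincides with the norm of $F$. This follows from the duality between the injective and the projective norm on the finite-dimensional, contractively complemented ranges of the maps $\mathbf E_n=\EE_n^{\otimes N}$.

If a map $U$ on $\cS^{\otimes N}$ has a transpose that is bounded on $F$, we let $U$ act on $\cL$ by $\langle Uz,v\rangle=\langle z,U^\dagger v\rangle$. This extension respects products. It applies to $\mathbf E_n$, which maps $\cL$ into $\cS^{\otimes N}$, and to the maps $W$ and $W^\dagger$ of Theorem~\ref{thm:reduction}. All three are contractions on $\cL$.

For $L\subseteq\NN_0$, put $P_L=\sum_{n\in L}\Delta_n$ and $\mathbf P_L=P_L^{\otimes N}$. The Haar system is unconditional in $L^p$, $1<p<\infty$, so these maps are bounded uniformly in $L$. Since $L^p$ has cotype $q=\max\{2,p\}$, unconditionality also gives
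\begin{equation}\label{eq:cotype}
\sum_{j=1}^m\|P_{L_j}f\|_{L^p}\le C_p\,m^{1-1/q}\|f\|_{L^p}
\end{equation}
for pairwise disjoint sets $L_1,\dots,L_m$ (see~\cite{AlK}).

An operator on $\cL$ is not determined by its restriction to $E$. We remove the part that $E$ does not detect by an argument with almost disjoint sets, in the manner of R.~Whitley~\cite{Whi}.

\begin{lem}\label{lem:singular}
Let $\Sigma\subseteq\cL^*$ be a countable set of functionals that vanish on $\cS^{\otimes N}$. There is an infinite set $L\subseteq\NN_0$ such that $\sigma\circ\mathbf P_L=0$ for all $\sigma\in\Sigma$.
\end{lem}

\begin{proof}
Take an uncountable family of infinite subsets of $\NN_0$ whose pairwise intersections are finite, and suppose that none of them has the required property. Then there are $\sigma\in\Sigma$, $c>0$, distinct members $L_1,L_2,\dots$ of the family, and $z_j$ in the unit ball of $\cL$ such that $\sigma(\mathbf P_{L_j}z_j)\ge c$ for all $j$.

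Fix $m$, and choose $n$ such that the sets $L_j'=L_j\cap[n,\infty)$, $j\le m$, are pairwise disjoint. We have $\Id_\cL-\mathbf E_n=\sum_{i=1}^NQ_i$, where
\[
Q_i=\EE_n^{\otimes(i-1)}\otimes(\Id-\EE_n)\otimes\Id^{\otimes(N-i)}.
\]
Since $P_{L_j}(\Id-\EE_n)=P_{L_j'}$, all unit vectors $f_l\in L^{p_l}$ satisfy
\[
|\langle Q_i\mathbf P_{L_j}z_j,\ f_1\otimes\dots\otimes f_N\rangle|\le C\|P_{L_j'}f_i\|_{L^{p_i}},
\]
where $C$ depends only on the exponents. Put $q=\max\{2,p_1,\dots,p_N\}$. By~\eqref{eq:cotype}, the norm of $\sum_{j\le m}Q_i\mathbf P_{L_j}z_j$ is at most $C'm^{1-1/q}$, with $C'$ independent of $m$ and $n$. As $\sigma\circ\mathbf E_n=0$, we conclude that
\[
cm\le\sum_{j=1}^m\sigma(\mathbf P_{L_j}z_j)=\sum_{i=1}^N\sigma\Bigl(\sum_{j=1}^mQ_i\mathbf P_{L_j}z_j\Bigr)\le NC'\|\sigma\|m^{1-1/q}.
\]
This fails for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
Let $T$ be a bounded operator on $\cL$.

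\medskip\noindent\textsc{Step 1.} Fix a non-principal ultrafilter $\cV$ on $\NN_0$. For $v\in\cS^{\otimes N}$, define $\sigma_v\in\cL^*$ by
\[
\sigma_v(z)=\langle Tz,v\rangle-\lim_{n\to\cV}\langle T\mathbf E_nz,v\rangle.
\]
This functional vanishes on $\cS^{\otimes N}$ and depends linearly on $v$. The space $\cS^{\otimes N}$ has countable dimension, so Lemma~\ref{lem:singular} provides an infinite set $L$ with $\sigma_v\circ\mathbf P_L=0$ for all $v$.

Choose a non-principal ultrafilter $\cU$ that contains $L$. The form $t(u,v)=\langle Tu,v\rangle$, $u,v\in\cS^{\otimes N}$, is bounded on $E$. We put $\lambda=\lambda_\cU(t)$.

\medskip\noindent\textsc{Step 2.} Let $0<\eta<1$. Apply Theorem~\ref{thm:reduction} to $t$ and the form $\langle\cdot,\cdot\rangle$, with the set $L$. Since the levels lie in $L$ and $J$ maps into $\cS_0$, we have $W=\mathbf P_LW$.

Let $n$ be large, and let $k_i\ge1$ be the number of levels of the $i$-th system that are smaller than $n$. By~\eqref{eq:intertwine},
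\[
\mathbf E_nW=WG_n,\qquad\text{where }G_n=\EE_{k_1-1}\otimes\dots\otimes\EE_{k_N-1}.
\]
Let $z\in\cL$ and $v\in\cS^{\otimes N}$. Then $G_nz\in\cS^{\otimes N}$ and $\|G_nz\|\le\|z\|$. Moreover, $\langle G_nz,v\rangle=\langle z,v\rangle$ for all large $n$. Since $\sigma_{Wv}(Wz)=0$, we have
\[
\langle W^\dagger TWz,v\rangle=\langle TWz,Wv\rangle=\lim_{n\to\cV}t(WG_nz,Wv).
\]
Similarly, $\langle W^\dagger Wz,v\rangle=\langle WG_nz,Wv\rangle$ for all large $n$. The estimates of Theorem~\ref{thm:reduction} therefore give
\[
\|W^\dagger TW-\lambda\Id_\cL\|\le\eta,\qquad\|W^\dagger W-\Id_\cL\|\le\eta.
\]
The computation following~\eqref{eq:two} now shows that $\lambda\Id_\cL$ almost projectionally factors through $T$ with constant $1^+$.

\medskip\noindent\textsc{Step 3.} The proof of Theorem~\ref{main:B} gives $F\simeq\ell^w(F)$ with $1/w=\min\{1,\sum_i1/p_i\}>0$. By duality, $\cL$ is isomorphic to its $\ell^{w'}$-sum, where for $w=1$ this means the full $\ell^\infty$-sum. Both assertions of the theorem now follow from Lemma~\ref{lem:standard}.
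\end{proof}

\end{document}
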